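\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Balanced metrics, the $\ddb$-lemma and flat bundles]{Balanced metrics, the $\ddb$-lemma and flat bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated group of automorphisms of a compact K\"ahler manifold $F$ which acts semisimply on cohomology is the monodromy group of a flat $F$-bundle over a curve whose total space satisfies the $\ddb$-lemma. These manifolds are balanced, and they are not bimeromorphic to K\"ahler manifolds once the group is unbounded on $H^{1,1}(F)$. We obtain aspherical examples with no symplectic manifold in their homotopy type, and simply connected examples, among them Calabi-Yau threefolds.

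Popovici conjectured that on a $\ddb$-manifold every Gauduchon class contains a balanced metric. We prove this for the flat bundles, under a cohomological condition on the monodromy. The general conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction}

A Hermitian metric $\omega$ on a compact complex manifold $X$ of dimension $n$ is called \emph{Gauduchon} or \emph{balanced} when, respectively,
$$\ddb(\omega^{n-1})=0 \qquad\textrm{or}\qquad d(\omega^{n-1})=0.$$
Gauduchon metrics always exist, and Gauduchon conjectured that their Chern-Ricci form can be prescribed. Tosatti-Weinkove \cite{TW} proved this on Astheno-K\"ahler manifolds, and reduced the general case to a second order estimate for a Monge-Amp\`ere equation. The estimate was obtained by Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW}.

Popovici \cite{Po} introduced the same equation with a further problem in view. Recall that $X$ is a \emph{$\ddb$-manifold} if every closed $(p,q)$ form which is $d$-, $\de$- or $\db$-exact is $\ddb$-exact \cite{DGMS}.

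\begin{conjecture}[{\cite[Conjecture 6.1]{Po}}]\label{conj}
Let $\omega$ be a Gauduchon metric on a $\ddb$-manifold $X$. Then there exist a balanced metric $\ti\omega$ and an $(n-1,n-2)$ form $S$ with
\begin{equation}\label{aeppli}
\ti\omega^{n-1}=\omega^{n-1}+\db S+\de\ov S.
\end{equation}
\end{conjecture}

For $(1,1)$ forms the corresponding existence question is now settled. A pluriclosed metric on a $\ddb$-manifold is Hermitian-symplectic, so its existence forces $X$ to be K\"ahler by the theorem of Chen-Zheng \cite{CZ} (see also \cite{CM}). Much less is understood about Conjecture \ref{conj}, in part because few $\ddb$-manifolds are known outside Fujiki's class $\mathcal C$ of manifolds bimeromorphic to K\"ahler ones. The main sources are certain solvmanifolds \cite{AK,Ka}, resolutions of finite quotients of nilmanifolds and solvmanifolds \cite{ASTT,Res}, and smoothings such as the Clemens manifolds \cite{Fr,Li}.

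In this paper we show that $\ddb$-manifolds are in fact plentiful. All manifolds are connected. Let $F$ be a compact complex manifold of dimension $m\geq 2$, let $B$ be a compact Riemann surface with universal cover $\ti B$, and let $\rho:\pi_1(B)\to\Aut(F)$ be a homomorphism. The \emph{flat bundle}
$$X(B,\rho)=(\ti B\times F)/\pi_1(B)$$
is a compact complex manifold of dimension $n=m+1$, fibered over $B$. Its \emph{monodromy group} is the image of $\rho$. Our main result is:

\begin{theorem}\label{main}
Let $F$ be a $\ddb$-manifold and $G\subset\Aut(F)$ a finitely generated group acting semisimply on $H^*(F,\C)$. Let $\Sigma$ be a closed oriented surface of sufficiently large genus. Then there exists a surjection $\rho:\pi_1(\Sigma)\to G$ such that $X(B,\rho)$ is a $\ddb$-manifold for every $B$ outside a proper real analytic subset of the Teichm\"uller space of $\Sigma$.

If $F$ is K\"ahler and $G$ is unbounded on $H^{1,1}(F)$, then $X(B,\rho)$ is not in class $\mathcal C$.
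\end{theorem}

The group $G$ need not preserve any positive class, so there is no polarization from which Hodge theory could be derived. Twisting by automorphisms of infinite order is a known way to make non-K\"ahler manifolds, see Magn\'usson \cite{Ma} and Fino-Grantcharov-Verbitsky \cite{FGV}. The closest earlier results on the $\ddb$-lemma are those of Kasuya \cite{Ka} and Angella-Kasuya \cite{AK}, where the base and fiber are tori and $G$ is abelian, and the suspension of a K3 surface in \cite{Res}. We are not aware of earlier results for general nonabelian monodromy.

We now describe the two steps of the proof. A representation of $G$ defines a flat vector bundle on $B$, and we call a section \emph{harmonic} if its components in local flat frames are harmonic functions. The first step reduces the $\ddb$-lemma, in all bidegrees, to one linear equation on $B$.

\begin{theorem}\label{criterion}
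Let $F$ be a $\ddb$-manifold. Then $X(B,\rho)$ is a $\ddb$-manifold if and only if every harmonic section of the flat bundle with fiber $H^*(F,\C)$ is flat.
\end{theorem}

Since the monodromy is not unitary, there is no maximum principle for this equation. In the second step we degenerate $B$ to a weighted graph, and the Laplacian becomes the endomorphism $\sum_j w_j(2-g_j-g_j^{-1})$ with $g_j\in G$ and $w_j>0$. This has no sign, but a short algebraic argument makes it invertible away from the invariant classes. The approximation of surface Laplacians by graph Laplacians is classical (see e.g. \cite{CC}). The idea of proving the $\ddb$-lemma near a degeneration and spreading it by real analyticity is due to Friedman \cite{Fr}.

Neither the semisimplicity assumption nor the exceptional set can be removed from Theorem \ref{main}, as we explain in Section \ref{sectionproof}. Next, we turn to Conjecture \ref{conj} for these manifolds.

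\begin{theorem}\label{balanced}
Let $F$ be a balanced $\ddb$-manifold and let $X=X(B,\rho)$ have monodromy group $G$. Then $X$ is balanced. Suppose in addition that $X$ is a $\ddb$-manifold, and that $F$ has a balanced metric $\omega_F$ with
\begin{equation}\label{orth}
\int_F\omega_F^{m-1}\wedge a=0\quad\textrm{for every $G$-invariant } a\in H^{1,1}(F).
\end{equation}
Then Conjecture \ref{conj} holds on $X$.
\end{theorem}

The first assertion follows the method of Michelsohn \cite{Mi}. Combining Theorems \ref{main} and \ref{balanced} we obtain:

\begin{corollary}\label{aspherical}
For every $n\geq4$ there exists an aspherical $\ddb$-manifold of dimension $n$ with fundamental group $\Z^{2n-2}\rtimes\pi_1(\Sigma)$, where $\Sigma$ has genus at least two, which satisfies Conjecture \ref{conj} and is not homotopy equivalent to any closed symplectic manifold.
\end{corollary}

The same method gives simply connected manifolds if we allow singular fibers.

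\begin{theorem}\label{simply}
Let $F$ be a simply connected compact K\"ahler manifold. Let $G\subset \Aut(F)$ be generated by involutions $\sigma_1,\dots,\sigma_s\neq\mathrm{id}$, each with a fixed point, and assume that $G$ acts semisimply on $H^*(F,\C)$. Then there exist a simply connected balanced $\ddb$-manifold $Y$ and a holomorphic map $Y\to\PP^1$ which, away from finitely many fibers, is a flat $F$-bundle with monodromy group $G$. If $G$ is unbounded on $H^{1,1}(F)$, then $Y$ is not in class $\mathcal C$.
\end{theorem}

\begin{corollary}\label{cy}
Let $F$ be a K3 surface with two non-symplectic involutions $\sigma_1,\sigma_2$, each with a fixed point, such that $\sigma_1\sigma_2$ has an eigenvalue of modulus greater than one on $H^{1,1}(F)$. Then the threefold $Y$ of Theorem \ref{simply} exists and can be chosen with trivial canonical bundle.
\end{corollary}

For example, one can take a general intersection of divisors of bidegrees $(1,1)$ and $(2,2)$ in $\PP^2\times\PP^2$, with its two covering involutions \cite{We}. These threefolds are twisted versions of those of Borcea and Voisin. Automorphisms of K3 surfaces were used in a different way by Hashimoto-Sano \cite{HS} to construct non-K\"ahler Calabi-Yau threefolds.

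We stress that we neither prove nor disprove Conjecture \ref{conj} in general. We also leave (\ref{aeppli}) open for flat bundles which do not satisfy (\ref{orth}), and for the manifolds $Y$.

\medskip

The paper is organized as follows. In Section \ref{sectionclosed} we prove Theorem \ref{criterion}, and in Section \ref{sectiongraph} we study harmonic sections on degenerating curves. Theorem \ref{main} is proved in Section \ref{sectionproof}. Section \ref{sectionbalanced} contains the proofs of Theorem \ref{balanced} and Corollary \ref{aspherical}, and Section \ref{sectionsimply} those of Theorem \ref{simply} and Corollary \ref{cy}.

\section{Closed representatives}\label{sectionclosed}

In this section we prove Theorem \ref{criterion}. We use the following known characterization, whose proof we include for convenience.

\begin{lemma}\label{dolb}
If every Dolbeault class on a compact complex manifold contains a $d$-closed form, then it is a $\ddb$-manifold.
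\end{lemma}

\begin{proof}
A $\db$-closed form in $\mathrm{Im}\,\de+\mathrm{Im}\,\db$ pairs to zero with every closed form of complementary bidegree. By the hypothesis and Serre duality, it is therefore $\db$-exact. So it suffices to show that a $(p,q)$ form $x=\db y$ with $\de x=0$ is $\ddb$-exact.

We argue by induction on $q$, the case $q=0$ being trivial. The $(p+1,q-1)$ form $\de y$ is closed, and it is $\db$-exact by what we just said. By induction $\de y=\ddb u$, so $y-\db u$ is $\de$-closed. The conjugate of the hypothesis gives $y-\db u=y'+\de v$ with $dy'=0$. Hence $x=\db\de v$.
\end{proof}

We introduce some notation. Let $F$ be a $\ddb$-manifold and $X=X(B,\rho)$. Then $H^*(F,\C)=\bigoplus H^{p,q}$, where $H^{p,q}$ is the space of classes of closed $(p,q)$ forms, which is also the Dolbeault group. We write $H^{p,q}$ for the corresponding flat bundle on $B$ as well. Its dual is $H^{m-p,m-q}$.

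The transition maps of $X$ are locally constant. So the forms on $X$ split into spaces $A^{i,j;p,q}$ of forms of type $(i,j)$ along $B$ and $(p,q)$ along $F$, and
$$\de=\de_B+\de_F,\qquad \db=\db_B+\db_F,$$
where the four operators anticommute and have square zero. We write $d_F=\de_F+\db_F$, and call $i+j\in\{0,1,2\}$ the \emph{base degree}. A $\db_F$-closed $x\in A^{i,j;p,q}$ has a fiberwise class $[x]$, which is an $(i,j)$ form on $B$ with values in $H^{p,q}$. We have $[\de_Bx]=\de[x]$ and $[\db_Bx]=\db[x]$.

The $\ddb$-lemma on $F$ gives the following statements in each $A^{i,j;p,q}$.
\begin{enumerate}
\item[(a)] Every $H^{p,q}$-valued form is the class of some $x$ with $d_Fx=0$.
\item[(b)] If $\db_Fx=0$ and $[x]=0$, then $x$ is $\db_F$-exact. If also $\de_Fx=0$, then $x$ is $\de_F\db_F$-exact.
\item[(c)] If $\de_F\db_Fe=0$, then $e=e'+e''$ with $\de_Fe'=0$ and $\db_Fe''=0$.
\end{enumerate}
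For (c), write $\de_Fe=\de_F\db_Fu$ and take $e''=\db_Fu$. By Hodge theory these equations on $F$ are solved by continuous linear operators, so in a local trivialization the solutions depend smoothly on the base point. The equations are linear over $C^\infty(B)$, so local solutions can be patched by a partition of unity on $B$. The same remark applies to the other fiberwise equations below.

\begin{lemma}\label{lift}
Let $\eta$ be a closed $(i,j)$ form on $B$ with values in $H^{p,q}$. Then there is a closed form $\hat\eta$ of bidegree $(p+i,q+j)$ on $X$ such that
$$\hat\eta=x+(\textrm{terms of base degree}>i+j),$$
where $x\in A^{i,j;p,q}$, $d_Fx=0$ and $[x]=\eta$.
\end{lemma}

\begin{proof}
Choose $x$ by (a). If $(i,j)=(1,1)$, take $\hat\eta=x$. If $(i,j)=(1,0)$, then (b) gives $\db_Bx=\de_F\db_Fu$ with $u\in A^{1,1;p-1,q-1}$, and $\hat\eta=x+\de_Fu$ is closed. The case $(0,1)$ follows by conjugation.

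Suppose that $(i,j)=(0,0)$. By (b) there are $u\in A^{1,0;p-1,q-1}$ and $v\in A^{0,1;p-1,q-1}$ with
\begin{equation}\label{uv}
\de_Bx+\de_F\db_Fu=0,\qquad \db_Bx+\db_F\de_Fv=0.
\end{equation}
The form $e=\de_Bv-\db_Bu$ satisfies
$$\de_F\db_Fe=\de_B\db_Bx+\db_B\de_Bx=0.$$
Write $e=e'+e''$ as in (c), and define
$$c=\de_Bv-e'=\db_Bu+e'',\qquad \hat\eta=x+\db_Fu+\de_Fv+c.$$
Then $\hat\eta$ has bidegree $(p,q)$. Using (\ref{uv}) and $\dim B=1$, we find
$$\de\hat\eta=\de_F(c-\de_Bv)=0,\qquad \db\hat\eta=\db_F(c-\db_Bu)=0,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume first that all harmonic sections are flat. We claim that every $H^{p,q}$-valued $(0,1)$ form $\zeta$ on $B$ can be written as
\begin{equation}\label{01}
\zeta=\eta+\db s,\qquad d\eta=0.
\end{equation}
Indeed, we must solve $\ddb s=\de\zeta$. This is an elliptic equation, and it is solvable when $\int_B\langle\de\zeta,s^*\rangle=0$ for every harmonic section $s^*$ of the dual bundle. Such a section is flat, so the integral vanishes by Stokes' theorem.

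Now let $y$ be a $\db$-closed form of pure bidegree on $X$, and write $y^{i,j}$ for its component of type $(i,j)$ along $B$. We remove these components in order of base degree, by subtracting closed forms and $\db$-exact forms of the same bidegree as $y$.

The equation $\db y=0$ gives $\db_Fy^{0,0}=0$ and $\db_By^{0,0}+\db_Fy^{0,1}=0$. So $\eta=[y^{0,0}]$ is a holomorphic section, hence harmonic, hence flat. After subtracting $\hat\eta$ we have $y^{0,0}=\db_Ft$ by (b). After subtracting $\db t$ we have $y^{0,0}=0$.

Next, $y^{1,0}$ and $y^{0,1}$ are now $\db_F$-closed, and $\db_By^{1,0}+\db_Fy^{1,1}=0$. Thus $[y^{1,0}]$ is a holomorphic $1$-form, so it is closed. Write $[y^{0,1}]=\eta+\db s$ as in (\ref{01}), and choose a $d_F$-closed $x$ with $[x]=s$. Subtract from $y$ the form $\db x=\db_Bx$ and the lifts of $[y^{1,0}]$ and $\eta$ given by Lemma \ref{lift}. Then $y^{1,0}+y^{0,1}=\db_Ft$ with $t$ of base degree one, and we subtract $\db t$.

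We are left with $y=y^{1,1}$. By (a) and (b) this is the sum of a closed form and a $\db$-exact form. Lemma \ref{dolb} now shows that $X$ is a $\ddb$-manifold.

Conversely, assume that $X$ is a $\ddb$-manifold, and let $s$ be a harmonic section of $H^{p,q}$. Then $\eta_1=\de s$ and $\eta_2=\db s$ are closed. Choose a $d_F$-closed $x$ with $[x]=s$. The closed form
$$z=dx-\hat\eta_1-\hat\eta_2$$
has no component of base degree zero, and by (b) its part of base degree one is $d_Ft$ for some $t$ of base degree one. So $z-dt$ is closed of base degree two. By the Hodge decomposition of $F$, it is cohomologous to a sum of closed forms $z_{a,b}$ of base degree two and pure bidegree $(a,b)$. Therefore $\hat\eta_1+\hat\eta_2+\sum z_{a,b}$ is exact. By the Hodge decomposition of $X$, each of its pure components is exact, and hence $\ddb$-exact. In particular
$$\hat\eta_1+z_{p+1,q}=\db y$$
for some $y$. Taking components of type $(1,0)$ along $B$ gives $\eta_1=[\db_Fy^{1,0}]=0$. Applying this to $\ov s$ gives $\eta_2=0$. So $s$ is flat.
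\end{proof}

\section{Harmonic sections on degenerating curves}\label{sectiongraph}

In this section $G$ is any group and $W$ is a finite dimensional complex representation of $G$.

Fix a finite connected graph, with loops and multiple edges allowed. Each edge gives two oriented edges $e$ and $\ov e$, and we write $o(e)$ and $t(e)$ for the initial and final vertices of $e$. Choose elements $g_e\in G$ with $g_{\ov e}=g_e^{-1}$, and weights $w_e=w_{\ov e}>0$. The \emph{graph Laplacian} acts on collections $v=(v_a)$ of vectors in $W$, indexed by the vertices, by
\begin{equation}\label{D}
(Dv)_a=\sum_{o(e)=a}w_e\,(v_a-g_ev_{t(e)}).
\end{equation}

For each vertex $a$ take a copy $P_a$ of $\PP^1$ with disjoint closed coordinate discs $\{|z_e|\leq1\}$, one for each oriented edge with $o(e)=a$. Let $S_a$ be the complement of the open discs. Given $L>0$, put $\varepsilon_e=e^{-2\pi L/w_e}$. Remove the discs $\{|z_e|\leq\varepsilon_e\}$, and identify the annuli $\{\varepsilon_e<|z_e|<1\}$ and $\{\varepsilon_e<|z_{\ov e}|<1\}$ by
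$$z_ez_{\ov e}=\varepsilon_e.$$
We obtain a compact Riemann surface $B_L$ whose genus is the first Betti number of the graph. Whenever $G$ acts on a space, we glue the trivial bundles with that fiber by
\begin{equation}\label{glue}
(z_{\ov e},x)\sim(z_e,g_ex).
\end{equation}
A section of the resulting flat bundle with fiber $W$ is thus a collection of $W$-valued functions $u_a$ with $u_{o(e)}(z_e)=g_eu_{t(e)}(z_{\ov e})$ on the annuli.

\begin{lemma}\label{degenerate}
If $D$ is invertible, then for $L$ sufficiently large the flat bundle on $B_L$ with fiber $W$ has no nonzero harmonic section.
\end{lemma}

\begin{proof}
Suppose that there are nonzero harmonic sections $u$ for a sequence $L\to\infty$, and fix a Hermitian norm on $W$. The functions $|u_a|$ are subharmonic. By the maximum principle on the annuli, $u$ does not vanish on all of the $S_a$, and we normalize so that
$$\max_a\,\sup_{S_a}|u_a|=1.$$
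The maximum principle then gives $|u_a|\leq\max(1,\max_e\|g_e\|)$ wherever $u_a$ is defined. After passing to a subsequence, $u_a$ converges locally uniformly on $P_a$ minus the centers of the discs. The limit is a bounded harmonic function on a punctured sphere, so it is a constant $v_a$. By our normalization, $v=(v_a)$ is not zero.

For $0\leq r\leq L/w_e$, let $M_e(r)$ be the average of $u_{o(e)}$ over the circle $|z_e|=e^{-2\pi r}$. Since $u$ is harmonic, $M_e$ is an affine function of $r$. Moreover $M_e(0)\to v_{o(e)}$ and $M_e(L/w_e)\to g_ev_{t(e)}$. Hence its slope $M_e'$ satisfies
\begin{equation}\label{slope}
L\,M_e'\to w_e\,(g_ev_{t(e)}-v_{o(e)}).
\end{equation}
On the other hand, $M_e'$ is the flux of $u_{o(e)}$ out of $S_{o(e)}$ across the circle $|z_e|=1$. By Green's formula on $S_a$,
$$\sum_{o(e)=a}M_e'=0.$$
Combining this with (\ref{slope}) we obtain $Dv=0$, a contradiction.
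\end{proof}

For a unitary representation $D$ is a nonnegative operator. In general it is not, and the next lemma takes the place of positivity.

\begin{lemma}\label{span}
If no composition factor of $W$ is the trivial representation, then the identity of $W$ is a complex linear combination of the endomorphisms $2-g-g^{-1}$ for $g\in G$.
\end{lemma}

\begin{proof}
Otherwise there is a linear functional $\lambda$ on $\mathrm{End}(W)$ with $\lambda(\mathrm{Id})=1$ and
\begin{equation}\label{const}
\lambda(g)+\lambda(g^{-1})=2\quad\textrm{for all }g\in G.
\end{equation}
Consider the space of functions on $G$ spanned by the matrix coefficients of $W$ and $W^*$, with $G$ acting by right translation. It is a quotient of a direct sum of copies of $W$ and $W^*$, so it has no trivial composition factor. But by (\ref{const}) it contains a nonzero constant function.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sectionproof}

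We first record the obstruction to being in class $\mathcal C$.

\begin{lemma}\label{notC}
Let $Z$ be a compact complex manifold with a holomorphic map to a curve which, away from finitely many fibers, is a flat bundle with K\"ahler fiber $F$ and monodromy group $G$. If $Z$ is in class $\mathcal C$, then $G$ is bounded on $H^{1,1}(F)$.
\end{lemma}

\begin{proof}
Pushing forward a K\"ahler form from a modification gives a K\"ahler current on $Z$. It restricts to a K\"ahler current $T$ on almost every fiber. The class $a$ of $T$ is the restriction of a class on $Z$, so it is $G$-invariant. Let $\kappa$ be any K\"ahler form on $F$, and choose $\varepsilon>0$ with $T\geq\varepsilon\kappa$. For every $g\in G$,
$$\varepsilon\int_Fg^*\kappa\wedge\kappa^{m-1}\leq\int_Fg^*T\wedge\kappa^{m-1}=\int_F a\wedge\kappa^{m-1}.$$
So the positive forms $g^*\kappa$ have bounded mass, and the orbit of $[\kappa]$ is bounded. The lemma follows, since K\"ahler classes span $H^{1,1}(F)$.
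\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By semisimplicity, $H^*(F,\C)$ is the direct sum of its invariant part and a representation $W$ with no trivial composition factor. Harmonic sections of the invariant part are constant, and $W$ has no nonzero flat sections when $\rho$ is surjective. By Theorem \ref{criterion}, $X(B,\rho)$ is then a $\ddb$-manifold exactly when $W$ has no nonzero harmonic section.

By Lemma \ref{span} we can choose $g_1,\dots,g_k$ which generate $G$ and such that the identity of $W$ lies in the span of the $2-g_j-g_j^{-1}$. By adding copies of the identity element we may take $k$ to be any sufficiently large integer, and we assume $k\geq 2$. The polynomial
$$(w_1,\dots,w_k)\mapsto\det\nolimits_W\Big(\sum_{j=1}^kw_j(2-g_j-g_j^{-1})\Big)$$
takes the value $1$ at some complex point. It is therefore nonzero at some point with all $w_j$ real and positive.

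Take the graph with one vertex and $k$ loops, carrying the elements $g_j$ and the weights $w_j$. Its Laplacian (\ref{D}) is the invertible endomorphism just found. The surface $B_L$ has genus $k$, and (\ref{glue}) defines a surjection $\rho:\pi_1(B_L)\to G$. By Lemma \ref{degenerate}, $X(B_L,\rho)$ is a $\ddb$-manifold for $L$ large.

Now fix such an $L$, identify $B_L$ with $\Sigma$, and vary the complex structure while keeping $\rho$ fixed. Teichm\"uller space is connected, and it has local coordinates $\tau$ in which the complex structure is given by a smooth Beltrami differential depending linearly on $\tau$. The Hodge star $*_\tau$ on $1$-forms is then real analytic in $\tau$. The harmonic sections are the kernel of
$$P_\tau=d*_\tau d,$$
which maps sections of $W$ of Sobolev class $H^2$ to $W$-valued $2$-forms of class $L^2$. This is a real analytic family of Fredholm operators, of index zero since the symbol is that of the scalar Laplacian. Near any given $\tau_0$, split off the kernel and cokernel of $P_{\tau_0}$ and take the Schur complement. We see that $P_\tau$ fails to be injective exactly where the determinant of a finite square matrix, real analytic in $\tau$, vanishes. So the exceptional set is real analytic, and it is proper because it does not contain $B_L$.

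The last assertion of the theorem is Lemma \ref{notC}.
\end{proof}

We end this section with the two examples promised in the introduction.

First, let $F=E\times E$ for an elliptic curve $E$, and let $G\cong\Z$ be generated by $(x,y)\mapsto(x+y,y)$. A surjection $\rho:\pi_1(B)\to G$ is a nonzero class in $H^1(B,\Z)$. Let $h$ be a primitive on $\ti B$ of its harmonic representative. In a suitable basis, $(h,1)$ is a harmonic section of $H^{1,0}$ which is not flat. So $X(B,\rho)$ is never a $\ddb$-manifold, and semisimplicity cannot be dropped.

Second, let $G\cong\Z$ be generated by an automorphism having an eigenvector $v\in H^{1,1}(F)$ with eigenvalue $\lambda>1$. Over the elliptic curve $\C^*/\lambda^{\Z}$, the function $z\mapsto zv$ is a holomorphic section which is not flat. It pulls back to the branched double covers of this curve, which have every genus at least two. All surjections from a surface group to $\Z$ are equivalent under the mapping class group. So for this $G$ the exceptional set is never empty.

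\section{Balanced metrics}\label{sectionbalanced}

Recall that a real $(n-1,n-1)$ form $\Gamma$ is positive definite if $\Gamma\wedge\mn\gamma\wedge\ov\gamma>0$ for every nonzero $(1,0)$ covector $\gamma$. In this case $\Gamma=\ti\omega^{n-1}$ for a unique Hermitian metric $\ti\omega$ \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{balanced}]
Let $\omega_B$ be an area form on $B$ and $\omega_F$ a balanced metric on $F$. Take the form $\omega_F^{m-1}$ in each of finitely many flat trivializations of $X$, and patch these by a partition of unity on $B$. This gives a $d_F$-closed form $\Psi\in A^{0,0;m-1,m-1}$. Then
$$\Phi=\omega_B\wedge\Psi$$
is a closed real $(n-1,n-1)$ form on $X$. We have $\Phi\wedge\mn\gamma\wedge\ov\gamma\geq0$, with equality only when $\gamma$ is pulled back from $B$.

Let $\Gamma$ be any closed real $(n-1,n-1)$ form with positive integral over the fibers. By patching again, choose a smooth family $\mu$ of positive volume forms on the fibers with this same integral. By (b) there is a real $u\in A^{0,0;m-1,m-1}$ such that $\Gamma+\mn\ddb u$ restricts to $\mu$ on each fiber. This means that $\Gamma+\mn\ddb u$ is positive on the nonzero covectors pulled back from $B$. By compactness,
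\begin{equation}\label{pos}
\Gamma+\mn\ddb u+C\Phi>0
\end{equation}
for a sufficiently large constant $C$. The left hand side is closed, so its $(n-1)$th root is a balanced metric.

Such a $\Gamma$ always exists. The class in $H^{m,m}$ with integral one is a flat section, and we can take the real part of its lift from Lemma \ref{lift}. Hence $X$ is balanced.

Now assume that $X$ is a $\ddb$-manifold and that $\omega_F$ satisfies (\ref{orth}). Let $\omega$ be a Gauduchon metric. The form $\de\omega^{n-1}$ is closed and $\de$-exact, so $\de\omega^{n-1}=-\ddb S$ for some $(n-1,n-2)$ form $S$. Then
$$\Gamma=\omega^{n-1}+\db S+\de\ov S$$
is closed. By Stokes' theorem its integral over a fiber equals that of $\omega^{n-1}$, which is positive. In view of (\ref{pos}), it only remains to show that $\Phi$ is exact, since then it is $\ddb$-exact.

Condition (\ref{orth}) is preserved by $G$. So at every point of $B$, the class $[\Psi]$ pairs to zero with every flat section of $H^{1,1}$. By Poincar\'e duality on $B$ with local coefficients, $\omega_B\,[\Psi]=d\zeta$ for a $1$-form $\zeta$ with values in $H^{m-1,m-1}$. Choose a $d_F$-closed $x$ of base degree one with $[x]=\zeta$. Then $\Phi-dx$ has base degree two and fiberwise class zero. By (b) it equals $d_Ft=dt$ for some $t$ of base degree two, and we are done.
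\end{proof}

\begin{proof}[Proof of Corollary \ref{aspherical}]
Let $m=n-1\geq3$, let $F=E^m$ for an elliptic curve $E$, and let $G=\mathrm{SL}(m,\Z)$. The cohomology of $F$ is the exterior algebra on $V\oplus V$, where $V$ is the dual of the standard representation. Since $G$ is Zariski dense in $\mathrm{SL}(m,\C)$, this is semisimple. Since $m\geq3$, there are no invariants in $V\otimes V$, and hence none in $H^2(F,\C)$. Theorem \ref{main} gives a $\ddb$-manifold $X$, and Theorem \ref{balanced} applies because (\ref{orth}) is vacuous.

The manifold $X$ is a torus bundle with a section over a surface of genus at least two. So it is aspherical, with the stated fundamental group. Every class in $H^2(X,\mathbb R)$ restricts to an invariant class on the fiber, that is, to zero. After subtracting the differential of a fiberwise primitive, it is represented by a form all of whose components have base degree at least one. Its cube is therefore zero. Hence no closed symplectic manifold has the cohomology ring of $X$.
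\end{proof}

\section{Proofs of Theorem \ref{simply} and its Corollary}\label{sectionsimply}

We use two known results. First, the blowup of a $\ddb$-manifold along a submanifold whose components are $\ddb$-manifolds is a $\ddb$-manifold \cite{ASTT,St}. Second, we need the following theorem of Michelsohn \cite{Mi} (see also \cite[Theorem 2.11]{GF}). Suppose that a compact complex manifold maps holomorphically onto a curve, that the smooth fibers are balanced, and that no nonzero combination of components of fibers with nonnegative coefficients is homologous to zero. Then the manifold is balanced.

\begin{proof}[Proof of Theorem \ref{simply}]
Let $\tau_1,\dots,\tau_r$ be a list, to be chosen below, consisting of $\sigma_1,\dots,\sigma_s$ and some of their conjugates in $G$. Consider the graph with two vertices $+$ and $-$, joined by $r$ edges carrying the elements $\tau_j$ and weights $w_j$. Its Laplacian preserves the subspaces $v_-=v_+$ and $v_-=-v_+$, and acts on them by
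\begin{equation}\label{pm}
\sum_jw_j(1-\tau_j)\qquad\textrm{and}\qquad\sum_jw_j(1+\tau_j).
\end{equation}

Decompose $H^*(F,\C)$ into irreducible representations $U$ of $G$. The monodromy of the flat bundles on $B_L$ is generated by the products $\tau_i\tau_j$. So if all $\sigma_i$ act on $U$ as $1$, or all act as $-1$, then the flat bundle with fiber $U$ is trivial and its harmonic sections are flat.

For any other $U$ there is an $i$ with $\mathrm{tr}_U(1-\sigma_i)\neq0$. Let $N\subset\mathrm{End}(U)$ be the span of the conjugates of $1-\sigma_i$. By Chevalley's theorem, a tensor product of finite dimensional semisimple complex representations of a group is semisimple. So $\mathrm{End}(U)$, and with it $N$, is semisimple under conjugation. The trace is a nonzero invariant functional on $N$, hence $N$ contains a nonzero invariant element. By Schur's lemma, $N$ contains the identity. The same argument applies to $1+\sigma_{i}$, for a suitable $i$.

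We can therefore choose the list so that, on each such $U$, the determinants of both operators in (\ref{pm}) are nonzero polynomials in $w$. Fix positive weights at which none of these polynomials vanishes. By Lemma \ref{degenerate} and Theorem \ref{criterion}, the flat $F$-bundle $X\to B_L$ defined by (\ref{glue}) is a $\ddb$-manifold for $L$ large.

In constructing $B_L$ we take $P_+$ and $P_-$ to be copies of the same sphere with the same coordinate discs. Since $\tau_j^2=1$, the map which exchanges $P_+\times F$ and $P_-\times F$ by the identity is compatible with (\ref{glue}). It defines a holomorphic involution $\iota$ of $X$. Over the $j$th annulus, in the coordinates of $P_+\times F$, it is given by
$$\iota(z,x)=(\varepsilon_j/z,\tau_jx).$$
Its fixed locus $Z$ is the union of the K\"ahler manifolds $\{\pm\sqrt{\varepsilon_j}\}\times F^{\tau_j}$, where $F^{\tau_j}\neq\emptyset$ is the fixed locus of $\tau_j$. The curve $B_L$ has genus $r-1$ and the induced involution has $2r$ fixed points, so the quotient curve is $\PP^1$.

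Let $\ti X$ be the blowup of $X$ along $Z$, which is a $\ddb$-manifold. Since $\iota$ acts as $-1$ on the normal bundle of $Z$, its fixed locus on $\ti X$ is the exceptional divisor. Hence
$$Y=\ti X/\iota$$
is a compact complex manifold, with a holomorphic map to $\PP^1$. Away from the $2r$ branch points this is a flat $F$-bundle. Its monodromy group is generated by the $\tau_j$, so it is $G$.

Write $\pi:\ti X\to Y$ for the quotient map. If $x$ is a closed form of pure bidegree on $Y$ which is $d$-, $\de$- or $\db$-exact, then $\pi^*x=\ddb u$ and so $2x=\ddb\pi_*u$ as currents. Bott-Chern cohomology can be computed with forms or with currents, so $x$ is $\ddb$-exact. Thus $Y$ is a $\ddb$-manifold.

On a $\ddb$-manifold, a nonzero effective real divisor is not homologous to zero. Otherwise its current of integration would be $\mn\ddb$ of a nonconstant plurisubharmonic function. By Michelsohn's theorem, $Y$ is balanced.

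Next we show that $Y$ is simply connected. Let $Y^\circ$ be the complement of the $2r$ special fibers. Then $\pi_1(Y^\circ)\to\pi_1(Y)$ is surjective. Since $F$ is simply connected, $\pi_1(Y^\circ)$ is the fundamental group of the punctured sphere, and it is normally generated by lifts of small loops around the punctures. Near a branch point let $\zeta$ be a coordinate on $B_L$ such that $\zeta^2$ is a coordinate on $\PP^1$. The function $\zeta^2$ vanishes to order two along the exceptional divisor in $\ti X$, and $\pi$ is ramified there. So it vanishes to order one along the image of this divisor in $Y$. The boundary of a small disc transverse to the image at a general point is a lift of the loop around the puncture, and it is contractible in $Y$. Hence $\pi_1(Y)=1$.

The last assertion of the theorem follows from Lemma \ref{notC}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cy}]
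We show that the construction above works with $r=2$, $\tau_j=\sigma_j$ and $w_1=w_2=1$.

Put $\gamma=\sigma_1\sigma_2$. The intersection form on $H^{1,1}(F,\mathbb R)$ is Lorentzian. So $\gamma$ has two isotropic eigenvectors there, with eigenvalues $\lambda^{\pm1}$ where $\lambda>1$, and their orthogonal complement is negative definite. The other nonzero spaces $H^{p,q}$ are one-dimensional. Hence $\gamma$ is diagonalizable, and
$$H^*(F,\C)=\ker(\gamma-1)\oplus W,\qquad W=\mathrm{Im}(\gamma-1).$$
Both summands are $G$-invariant, because $\sigma_j\gamma\sigma_j=\gamma^{-1}$. The first gives a trivial flat bundle on $B_L$. Suppose that $v_\pm\in W$ and $Dv=0$. The equation at the vertex $+$ says that
$$b:=v_+-\sigma_1v_-=-(v_+-\sigma_2v_-),$$
and the equation at the vertex $-$ says that $\sigma_1b=\sigma_2b$. Thus $\gamma b=b$, so $b=0$. Then $\sigma_1v_-=\sigma_2v_-$, so $v_-=0$ and $v_+=0$. Hence $D$ is invertible on $W$, and the rest of the proof of Theorem \ref{simply} applies without change.

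The curve $B_L$ now has genus one. Let $\theta$ be a nonzero holomorphic $1$-form on it, and let $\Omega$ be a nonzero holomorphic $2$-form on $F$. Since $\sigma_j^*\Omega=-\Omega$, the forms $\theta\wedge\Omega$ over $P_+$ and $-\theta\wedge\Omega$ over $P_-$ glue to a nowhere vanishing holomorphic $3$-form on $X$. The involution of $B_L$ changes the sign of $\theta$, so this form is $\iota$-invariant. The fixed locus of a non-symplectic involution is a smooth curve, so $Z$ has codimension two. The pullback of the $3$-form to $\ti X$ therefore vanishes exactly along the exceptional divisor, to order one. This is the ramification divisor of $\pi$, so the form descends to a nowhere vanishing holomorphic $3$-form on $Y$.
\end{proof}

\end{document}
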